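\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short count of cycles in distance and dot-product graphs on $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\F_q^d$, $d\ge 2$, and let $t\neq 0$. Iosevich, Jardine and McDonald showed that when $|E|$ is much larger than $q^{\frac{d+2}{2}}$, the graphs on $E$ defined by $||x-y||=t$ and by $x\cdot y=t$ each have about $|E|^nq^{-n}$ cycles of length $n$. We give a short proof of their theorem, with smaller error terms. The adjacency matrix of $E$ is close to a matrix of rank one, so one eigenvalue supplies the main term, and the others are controlled by the number of edges. No count of paths, no estimate on $\F_q^d\times\F_q^d$ and no induction is needed. The same inequality gives their improved exponent for long cycles, and one more lemma handles non-degenerate cycles.
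\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite field $\F_q$, a nonzero element $t\in\F_q$, and a nonempty set $E\subset\F_q^d$, where $d\ge2$. Write
$$||x||=x_1^2+\dots+x_d^2,\qquad x\cdot y=x_1y_1+\dots+x_dy_d.$$
Two points $x,y\in E$ are adjacent in the distance graph $\mathcal G_t^{dist}(E)$ if $||x-y||=t$. They are adjacent in the dot-product graph $\mathcal G_t^{prod}(E)$, which may have loops, if $x\cdot y=t$. A superscript $*$ stands for either $dist$ or $prod$. For the distance graph we make the usual assumption that $q$ is odd (see Remark \ref{odd}). For the dot-product graph $q$ is arbitrary.

The edges of these graphs were counted by Iosevich and Rudnev \cite{IR07} and by Hart and Iosevich \cite{HI08}, respectively. In both cases the number of ordered adjacent pairs is
$$|E|^2q^{-1}+O\left(q^{\frac{d-1}{2}}|E|\right).$$
Paths in the distance graph were counted in \cite{BCCHIP}, and cycles in both graphs by Iosevich, Jardine and McDonald \cite{IJM}.

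\begin{definition}
A cycle of length $n$ in $\mathcal G_t^*(E)$ is a tuple $(x_1,\dots,x_n)\in E^n$ in which $x_i$ is adjacent to $x_{i+1}$ for every $i$, with $x_{n+1}=x_1$. The number of such tuples is denoted by $C_n^*$.
\end{definition}

A cycle is subject to $n$ equations over $\F_q$, which suggests that $C_n^*$ is near $|E|^nq^{-n}$. Our purpose is to give a simple proof of the main theorem of \cite{IJM}, which confirms this.

\begin{theorem}[{\cite[Theorem 1.2]{IJM}}]\label{main}
Put $\gamma=-1$ if $d=2$ and $\gamma=-\frac{d-2}{2}$ if $d\ge3$. Suppose that $n\ge4$ and
\begin{equation}\label{hyp}
12q^{\gamma}+8\frac{q^{d+2}}{|E|^2}+\left(24+12\left\lfloor\frac n2\right\rfloor\right)\frac{q^{\frac{d+1}{2}}}{|E|}\le1.
\end{equation}
Then
$$
\left|\frac{q^n}{|E|^n}C_n^*-1\right|\le 12q^\gamma+
\begin{cases}
8\dfrac{q^{d+2}}{|E|^2}+28\dfrac{q^{\frac{d+1}{2}}}{|E|} & \text{if } n=4,\\[3mm]
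8\dfrac{q^{\frac{2d+3}{2}}}{|E|^2}+32\dfrac{q^{\frac{d+1}{2}}}{|E|} & \text{if } n=5,\\[3mm]
8\dfrac{q^{d+1}}{|E|^2}+\left(24+12\left\lfloor\dfrac n2\right\rfloor\right)\dfrac{q^{\frac{d+1}{2}}}{|E|} & \text{if } n\ge6.
\end{cases}
$$
\end{theorem}

The proof will show that $12q^\gamma$ can be deleted from both the hypothesis and the conclusion. It also reaches smaller sets when the cycles are longer.

\begin{theorem}\label{main2}
Let $n\ge4$, $k=\lfloor n/2\rfloor$ and $0<\delta<\frac1{2k^2}$. If $q$ is sufficiently large in terms of $n$ and
$$|E|\ge q^{\frac{d+1}{2}+\frac1{n-2}+\frac\delta2},$$
then
$$\left|\frac{q^n}{|E|^n}C_n^*-1\right|\le 2^{n-1}q^{-\left(\frac n2-1\right)\delta}.$$
\end{theorem}

For $n\ge5$ this is \cite[Theorem 1.3]{IJM}, where the same exponent is written separately for even and odd $n$, and $2^{n-1}$ is replaced by the larger constant $K_n=36+80\cdot6^{k-2}+12k$. Finally, one may ask for distinct vertices.

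\begin{definition}
A cycle is non-degenerate if its vertices are pairwise distinct. We write $\mathcal N_n^*$ for the number of non-degenerate cycles of length $n$ in $\mathcal G_t^*(E)$.
\end{definition}

\begin{theorem}\label{nondegenerate}
Under the hypotheses of Theorem \ref{main2},
$$\left|\frac{q^n}{|E|^n}\mathcal N_n^*-1\right|\le 2^{n-4}(n^2+1)\,q^{-\left(\frac n2-1\right)\delta}.$$
\end{theorem}

This is compared with \cite[Theorem 1.5]{IJM} in Remark \ref{compare}.

\begin{remark}
The proof in \cite{IJM} first counts paths by induction. It then establishes a bilinear estimate for functions on $\F_q^d\times\F_q^d$, and combines the two in a second induction that distinguishes even and odd lengths. The same route is taken in \cite{BFHIJPS} for more general forms. The closest later work known to us is that of Pham, Senger, Tait and Vu \cite[Theorem 1.5]{PSTV}, who count cycles in subsets of any regular pseudo-random graph. Up to unspecified constants, the error terms in our Theorem \ref{trace} already appear there. They give two proofs, one through a mixing lemma for tensor products and one through the ordinary expander mixing lemma. These also rely on path counts and induction, and the second, which is the more direct, gives the case $n=4$ only up to a constant factor. Our contribution is to replace all of these steps by one application of Weyl's inequality.
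\end{remark}

The ingredients are standard. Counting the cycles of a whole pseudo-random graph by a trace is classical (see \cite{CGW,KS}), and the largest eigenvalue of the adjacency matrix restricted to a subset is a familiar tool for counting walks confined to that subset (see \cite{AFWZ}). We use all the eigenvalues of the restricted matrix. It does not matter that the graph on $E$ is irregular, because we never have to identify an eigenvector.

Section \ref{operator} proves the one operator bound that we need. Theorems \ref{main} and \ref{main2} are proved in Section \ref{proof}, and Theorem \ref{nondegenerate} in Section \ref{degenerate}. Apart from linear algebra, we quote only the classical character sum estimates \eqref{gauss} and \eqref{weil}, which already underlie the edge count in \cite{IR07}.

\section{A Bound for the Edge Operators}\label{operator}

\begin{definition}
Let $\phi(x,y)$ be $||x-y||$ or $x\cdot y$, according to the graph. Let $B$ be the real symmetric matrix with entries
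$$B(x,y)=\mathbf 1_{\{\phi(x,y)=t\}}-q^{-1},\qquad x,y\in\F_q^d.$$
We write $\|\cdot\|_{\op}$ for the $\ell^2\to\ell^2$ operator norm.
\end{definition}

\begin{lemma}\label{norm}
For both graphs, $\|B\|_{\op}\le 2q^{\frac{d-1}{2}}$.
\end{lemma}

This is known in substance: see \cite{MMST,IR07} for distances and \cite{HI08,CHIKR} for dot products. We include a proof for completeness.

Let $q$ be odd, let $\chi$ be a nontrivial additive character of $\F_q$, and let $\eta$ be the quadratic character. The Gauss sum formula states that there is a number $G$ with $|G|=\sqrt q$ such that
\begin{equation}\label{gauss}
\sum_{z\in\F_q}\chi(sz^2)=\eta(s)G\qquad(s\ne0).
\end{equation}
The bounds of Weil \cite{W48} (for even $d$) and Sali\'e \cite{S32} (for odd $d$) state that
\begin{equation}\label{weil}
\Big|\sum_{s\ne0}\eta(s)^d\chi(as+bs^{-1})\Big|\le2\sqrt q\qquad(a\ne0,\ b\in\F_q).
\end{equation}
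See also \cite[Chapter 5]{LN}. The case $b=0$ is included, since the sum is then $-1$ or a Gauss sum.

\begin{proof}[Proof of Lemma \ref{norm}]
For distances, $B$ is convolution with the function
$$\mathbf 1_{\{||z||=t\}}-q^{-1}=q^{-1}\sum_{s\ne0}\chi\big(s(||z||-t)\big).$$
The characters $x\mapsto\chi(m\cdot x)$, $m\in\F_q^d$, are therefore an orthogonal basis of eigenvectors. Completing the square in each coordinate and using \eqref{gauss}, we find that the eigenvalue at $m$ is
$$q^{-1}\sum_{s\ne0}\chi(-st)\sum_{z\in\F_q^d}\chi(s||z||-m\cdot z)
=q^{-1}G^d\sum_{s\ne0}\eta(s)^d\chi\left(-st-\frac{||m||}{4s}\right).$$
By \eqref{weil}, its modulus is at most $2q^{\frac{d-1}{2}}$ for every $m$, including $m=0$.

For dot products, let $H_x=\{y\in\F_q^d:x\cdot y=t\}$, so that
$$B^2(x,z)=|H_x\cap H_z|-q^{-1}\big(|H_x|+|H_z|\big)+q^{d-2}.$$
Since $t\neq0$, the set $H_0$ is empty, and distinct nonzero multiples of a nonzero vector give disjoint hyperplanes. Linearly independent vectors give hyperplanes with $q^{d-2}$ common points. Hence
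$$B^2(x,z)=\begin{cases}
q^{d-1}-q^{d-2}&\text{if }z=x\ne0,\\
-q^{d-2}&\text{if }z=ax,\ x\neq0,\ a\ne0,1,\\
q^{d-2}&\text{if }z=x=0,\\
0&\text{otherwise.}
\end{cases}$$
The absolute values in each row add up to at most $2q^{d-1}$. This bounds every eigenvalue of $B^2$, so $\|B\|_{\op}^2\le2q^{d-1}$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We prove one inequality, valid for both graphs and for sets of any size. From now on,
$$\eps=\frac{2q^{\frac{d+1}{2}}}{|E|}.$$

\begin{theorem}\label{trace}
For every $n\ge2$,
$$\left|\frac{q^n}{|E|^n}C_n^*-1\right|\le(1+\eps)^n-1+(1+\eps)\,q\,\eps^{n-2}.$$
\end{theorem}

Recall Weyl's inequality, an immediate consequence of the min-max principle \cite[Section 4.3]{HJ}: if $M$ and $P$ are real symmetric matrices of the same size, then for each $i$ their $i$-th largest eigenvalues differ by at most $\|M-P\|_{\op}$.

\begin{proof}
Let $M$ be $q/|E|$ times the adjacency matrix of $\mathcal G_t^*(E)$, and let $\theta_1\ge\dots\ge\theta_{|E|}$ be its eigenvalues. Then
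$$\frac{q^n}{|E|^n}C_n^*=\tr M^n=\sum_i\theta_i^n.$$

Let $P$ be the $E\times E$ matrix whose entries all equal $1/|E|$. Its eigenvalues are $1,0,\dots,0$. The difference $M-P$ is $q/|E|$ times the $E\times E$ submatrix of $B$, so $\|M-P\|_{\op}\le\eps$ by Lemma \ref{norm}. Weyl's inequality gives
\begin{equation}\label{eigen}
|\theta_1-1|\le\eps,\qquad|\theta_i|\le\eps\quad(i\ge2).
\end{equation}
In particular $|\theta_1^n-1|\le(1+\eps)^n-1$, by the binomial theorem.

Every entry of $M$ is $0$ or $q/|E|$. Thus, if $e$ is the constant unit vector on $E$,
$$\sum_i\theta_i^2=\sum_{x,y\in E}M(x,y)^2=\frac q{|E|}\sum_{x,y\in E}M(x,y)=q\langle Me,e\rangle\le q\theta_1\le q(1+\eps).$$
Together with \eqref{eigen}, this yields
\begin{equation}\label{tail}
\sum_{i\ge2}|\theta_i|^n\le\eps^{n-2}\sum_i\theta_i^2\le(1+\eps)\,q\,\eps^{n-2}.
\end{equation}
Adding the two errors proves the theorem.
\end{proof}

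It remains only to compare constants.

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=q^{\frac{d+1}{2}}/|E|$, so that $\eps=2u$ and $qu^2=q^{d+2}/|E|^2$. Since $24+12\lfloor n/2\rfloor\ge6n$, the hypothesis \eqref{hyp} gives $n\eps\le1$ and $8qu^2\le1$. Hence $1+\eps\le2$ and $(1+\eps)^n-1\le\exp(n\eps)-1\le2n\eps$. Theorem \ref{trace} now gives
$$\left|\frac{q^n}{|E|^n}C_n^*-1\right|\le4nu+8qu^2\eps^{n-4}.$$
For $n=4$ the right side is $16u+8qu^2$, and $16\le 28$. For $n\ge5$ it is at most $4nu+\eps=(4n+2)u$. This coefficient is $22\le32$ when $n=5$, and is at most $6n\le24+12\lfloor n/2\rfloor$ when $n\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\rho=q^{-(\frac n2-1)\delta}\le1$. By hypothesis $\eps\le2q^{-\frac1{n-2}-\frac\delta2}$. Also $\delta<\frac{2}{(n-1)^2}$, so $\frac{(n-3)\delta}{2}<\frac1{n-1}$. Therefore
\begin{equation}\label{rho}
q\eps^{n-2}\le2^{n-2}\rho,\qquad
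\frac\eps\rho\le2q^{-\frac1{n-2}+\frac{(n-3)\delta}{2}}\le2q^{-\frac1{(n-1)(n-2)}}.
\end{equation}
Thus $\eps=o(\rho)$ as $q\to\infty$, at a rate depending only on $n$, and Theorem \ref{trace} gives
\begin{equation}\label{long}
\left|\frac{q^n}{|E|^n}C_n^*-1\right|\le\big(2^{n-2}+o(1)\big)\rho.
\end{equation}
For large $q$ this is at most $2^{n-1}\rho$.
\end{proof}

\section{Counting Non-Degenerate Cycles}\label{degenerate}

This section is not needed for the main theorem. We keep the notation of Section \ref{proof}. The idea of controlling degenerate cycles by the maximum degree and by cycles that are two steps shorter, together with log-convexity of spectral moments, appears in Janzer's work on even cycles \cite{J23}. Degenerate odd cycles in pseudo-random graphs are estimated in \cite{BLS}.

\begin{lemma}\label{repeat}
If $n\ge4$ and $\eps\le1$, then
$$0\le\frac{q^n}{|E|^n}\big(C_n^*-\mathcal N_n^*\big)\le\binom n2\frac{\eps^2}{2}\sum_i|\theta_i|^{n-2}.$$
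\end{lemma}

\begin{proof}
Let $v_i$ be real orthonormal eigenvectors of $M$ with $Mv_i=\theta_iv_i$. For $a\ge1$ and $x\in E$, put
$$\mu_a(x)=\sum_i|\theta_i|^av_i(x)^2.$$
Then $0\le M^a(x,x)\le\mu_a(x)$ and $\sum_x\mu_a(x)=\sum_i|\theta_i|^a$.

Fix two of the $n$ positions on the cycle, at cyclic distance $a\le n/2$. The number of cycles having the same vertex in both positions, multiplied by $q^n/|E|^n$, is $\sum_xM^a(x,x)M^{n-a}(x,x)$. It is therefore enough to show that
\begin{equation}\label{pointwise}
M^a(x,x)M^{n-a}(x,x)\le\frac{\eps^2}{2}\mu_{n-2}(x).
\end{equation}

If $a\ge2$, then $a$ and $n-a$ lie in $[2,n-2]$, and H\"older's inequality gives
$$\mu_a(x)\mu_{n-a}(x)\le\mu_2(x)\mu_{n-2}(x).$$
Every vertex has at most $2q^{d-1}$ neighbors, since a hyperplane has $q^{d-1}$ points and the first $d-1$ coordinates of a point on a sphere leave at most two choices for the last. Hence $\mu_2(x)=M^2(x,x)\le2q^{d+1}/|E|^2=\eps^2/2$, and \eqref{pointwise} follows.

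If $a=1$, then $M(x,x)\le q/|E|\le\eps^2/4$ because $|E|\le q^d$. Moreover $\mu_{n-1}(x)\le2\mu_{n-2}(x)$, because $|\theta_i|\le2$ for all $i$ by \eqref{eigen}. This gives \eqref{pointwise} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondegenerate}]
For large $q$ we have $\eps\le1$ by \eqref{rho}. Using \eqref{eigen}, then \eqref{tail} with $n-2$ in place of $n$, and then \eqref{rho}, we get
$$\eps^2\sum_i|\theta_i|^{n-2}\le\eps^2(1+\eps)^{n-2}+(1+\eps)\,q\,\eps^{n-2}\le\big(2^{n-2}+o(1)\big)\rho.$$
By Lemma \ref{repeat} and \eqref{long},
$$\left|\frac{q^n}{|E|^n}\mathcal N_n^*-1\right|\le\left(1+\frac{n(n-1)}4\right)\big(2^{n-2}+o(1)\big)\rho\le\big(2^{n-4}n^2+o(1)\big)\rho,$$
which proves the theorem.
\end{proof}

\begin{remark}\label{compare}
The relative error in \cite[Theorem 1.5]{IJM} is $K_n\rho$ plus two further positive terms, where $K_4=48$ and $K_n$ is as in the introduction for $n\ge5$. Our constant is smaller than $K_n$. For $n=4$ it is $17$. For $n\ge5$ it is at most $4^{k-1}(2k^2+2k+1)$, whose ratio to $6^{k-2}$ is largest at $k=4$, where it is below $73$. The range of $\delta$ is not restated in \cite[Theorem 1.5]{IJM}. We read it with the range $0<\delta<\frac1{2k^2}$ of the theorem preceding it, and make no claim outside that range. In \cite{IJM} the existence of non-degenerate cycles is deduced for $d\ge3$, by way of a count of trees that we do not need. Theorem \ref{nondegenerate} also gives it for $d=2$ when $n\ge5$.
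\end{remark}

\begin{remark}\label{odd}
The assumption that $q$ is odd in the distance case is implicit in the sphere estimates used in \cite{IJM}, and it cannot be removed. In characteristic $2$ we have $||x||=(x_1+\dots+x_d)^2$, so each edge changes the sum of the coordinates by $\sqrt t\ne0$. The distance graph then has no odd cycles at all.
\end{remark}

\end{document}
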